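\documentclass[prb,showpacs,aps]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title{Secondary relaxation and second threshold field of a weakly pinned
charge density wave glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low frequency dielectric response of a three-dimensional charge density
wave (CDW) is derived from the Fukuyama--Lee--Rice model with Coulomb
interaction, assuming that part of the screening charge equilibrates slowly.
For weak pinning the result is asymptotically exact and is the same in all
weakly strained metastable states. A giant primary process is accompanied by
a smaller secondary process of purely elastic origin. When the slow part of
the screening is small, the secondary process is a Cole--Cole relaxation of
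width $w=2$, with a relaxation time proportional to the DC resistivity. The
predicted ratio of loss peak to amplitude is 0.207, against 0.2 in published
data on K$_{0.3}$MoO$_3$. We also show that the frozen state has a threshold
field of its own, and obtain its product with the dielectric constant.
\end{abstract}

\pacs{71.45.Lr, 77.22.-d, 64.70.Pf}
\maketitle

A charge density wave (CDW) pinned by impurities \cite{FLR} can be displaced
over a sizeable part of its wavelength by a very weak electric field (for
reviews see Refs.~\onlinecite{Monceau,BN}). The displacement is not uniform,
so it creates space charge, which the remaining carriers have to screen. In
semiconducting compounds this ties the dielectric relaxation time to the
resistivity \cite{Screening}. Loss of screening on cooling has also been
linked to a second, much higher threshold field $E_T^*$ \cite{Little88}.

Stare\v{s}ini\'{c} \textit{et al.} found that the relaxation splits into a
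primary ($\alpha$) and a secondary ($\beta$) process, first in o-TaS$_3$
\cite{Star02} and then in K$_{0.3}$MoO$_3$ \cite{Star04}. They described the
freezing of these processes as a glass transition and suggested that it is
common to all CDW systems. In K$_{0.3}$MoO$_3$ the $\beta$ process is about a
hundred times weaker than $\alpha$, its time $\tau_\beta$ follows the DC
resistivity, and its amplitude varies roughly as $1/E_T^*$. It was fitted by
the Cole--Cole (CC) function $\Delta\epsilon/[1+(i\omega\tau)^{1/w}]$ and
ascribed to solitons or dislocations, in line with theories based on strong
pinning \cite{Volkov,LB}. Screening by a second kind of carrier has been
considered qualitatively for o-TaS$_3$ \cite{Baklanov}.

To our knowledge neither the shape of the $\beta$ process nor the constant in
its relation to $E_T^*$ has been derived. Existing calculations of the
response of a weakly pinned medium use self-consistent, variational or
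perturbative approximations \cite{Screening,GVM,FH}. In this communication we
obtain both properties from the elastic theory, with error bounds that hold
state by state. The one additional assumption is that some of the screening
charge is slow. The two-process scenario then follows for any bounded
distribution of weak, independent impurities with random phases.

We take the phase $\varphi$ on a periodic cubic lattice of $N^3$ sites, with
chains along $z$. Site averages are written $\av{h}$, and
$\av{h,h'}=\av{\bar hh'}$, $\|h\|^2=\av{h,h}$. Translation invariant
operators are identified with their symbols, and
$\tr X=N^{-3}\sum_qX(q)$. The polarization per unit phase, $\rho_c$, is set
to one. The energy per site in a field $f$ is
\begin{equation}
{\cal E}=\tfrac12\av{\varphi,L_0\varphi}-g\Real\av{\xi e^{i\varphi}}
-f\av{\varphi},
\label{energy}
\end{equation}
where $L_0$ is the screened elastic kernel given below and $g$ is the pinning
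strength. The $\xi_x$ are independent, identically distributed, bounded
complex variables with a rotation invariant law and mean square modulus 2.

Elasticity, background permittivity and conduction are described by $K(q)$,
$D(q)$ and $\sigma M(q)$. Each of $K,D,M$ is a combination of the three
$\hat q_j^2=2-2\cos q_j$ with positive coefficients, and $\sigma$ is the DC
conductivity along the chains. The mobile carriers have a chemical capacitance
$C_m>0$. They exchange charge, in a time $\tau_r$, with an immobile reservoir
of capacitance $C_r>0$, such as a set of localized states. At complex
frequency $s=i\omega$ the total capacitance is $C(s)=C_m+C_r/(1+s\tau_r)$. A
displacement $u$ of the phase induces a charge $n$ and a potential $V$ with
$sn=-\sigma M[V+n/C(s)]$ and $DV=n-\nabla_zu$. Eliminating $n$ and $V$ gives
\begin{equation}
L_s(q)=K+\frac{\hat q_z^2}{D+Y},\qquad
\frac1Y=\frac1{C(s)}+\frac{s}{\sigma M},\qquad L_s(0)=0 .
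\label{kernel}
\end{equation}
Inertia and intrinsic damping are neglected. For $s>0$ we have $L_s\ge L_0$.
The static kernel with the reservoir frozen is $L_*=K+\hat q_z^2/(D+C_m)$.
For a kernel $L$ we put $G_L=N^{-3}\sum_{q\ne0}1/L(q)$, abbreviated $G_0$,
$G_s$, $G_*$ for these three.

The force and curvature of the pinning potential are given by
$W_u+iF_u=g\xi e^{i(\varphi+u)}$, with $W=W_0$ and $F=F_0$. Let
$\ell=\ln(1/g)$, fix any $p\ge3$, and let $g^{-1}\le N\le g^{-p}$. The sample
may thus contain many phase coherent domains, whose size is of order $g^{-2}$
\cite{FLR}. We call $\varphi$ a \textit{pinned state} if, for some $f$,
\begin{equation}
L_0\varphi+F=f,\qquad L_0+W\ge0,\qquad \max|\nabla\varphi|\le g\ell^p .
\label{state}
\end{equation}
These are the weakly strained metastable states. We show below that the
ground state is one of them. The CDW contribution to the dielectric function
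is $\chi(s)=\av{(L_s+W)^{-1}1}$.

Throughout, $c$ denotes positive constants, while $\lesssim$ and $O(\cdot)$
allow a constant times a fixed power of $\ell$. The estimates hold for small
$g$, with probability at least $1-g$, for all pinned states at once. There
are three results.

(I) For each $s\ge0$, the stiffness
$k(s)=\min_{\av v=1}\av{v,(L_s+W)v}$, which equals $1/\chi(s)$ when
$L_s+W>0$, is
\begin{equation}
k(s)=g^2(G_0-G_s)+O(g^{7/3}).
\label{main}
\end{equation}
As $g\to0$, in probability and locally uniformly for complex
$s\notin(-\infty,0]$,
\begin{equation}
g^2\chi(s)\to\frac1{\kappa(s)},\qquad
\kappa(s)=\int\!\frac{d^3q}{(2\pi)^3}\Big(\frac1{L_0}-\frac1{L_s}\Big).
\label{limit}
\end{equation}

Equation (\ref{main}) contains the two processes. It gives
$\chi(0)\gtrsim g^{-7/3}$, whereas $\chi$ is of order $g^{-2}$ at any fixed
$s>0$. Almost all of the static permittivity therefore relaxes on times much
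longer than $\tau_r$, and this is the $\alpha$ process. If the reservoir is
much slower than Ohmic screening, it is followed by a plateau
$\chi_*\simeq1/k_*$, where $k_*=g^2(G_0-G_*)$. The fall from this plateau is
the $\beta$ process. For $\omega\tau_r\gg1$, Eq.~(\ref{kernel}) depends only
on $\omega/\sigma$, so $\tau_\beta\propto1/\sigma$.

(II) Let $C_r\to0$ in Eq.~(\ref{limit}), at fixed $s\tau_r$ and
$s\tau_\beta$. To leading order,
\begin{equation}
\chi(s)=\frac{\Delta}{s\tau_r/(1+s\tau_r)+(s\tau_\beta)^{1/2}},\qquad
\Delta=\frac1{g^2I_1C_r},\qquad \tau_\beta=\frac{(g^2I_2\Delta)^2}{\sigma},
\label{cc}
\end{equation}
where
\begin{equation}
I_1=\int\!\frac{d^3q}{(2\pi)^3}\frac{\hat q_z^2}{(D+C_m)^2L_*^2},\qquad
I_2=\frac1{16\pi^2}\oint\frac{|e_z|\,d\Omega_e}{M_2(e)^{1/2}Q(e)^{3/2}} .
\end{equation}
Here $M_2$ and $Q$ are the quadratic parts of $M$ and $L_*$ at small $q$, and
$e$ runs over the unit sphere. For $\omega\tau_r\gg1$, Eq.~(\ref{cc}) is the
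CC function with $w=2$, whatever the anisotropy. Small $C_r$ means that the
$\beta$ step is large compared with the high frequency base line.

(III) With the reservoir frozen and the mobile carriers in their steady
state, an additional field $f_1$ produces a displacement obeying
\begin{equation}
L_*u+F_u-F=f_1 .
\label{frozen}
\end{equation}
Fix $0<\gamma<1$. For $|f_1|\le(1-\gamma)k_*$ there is a branch of stable
solutions through $u=0$, and on it $u=\arcsin(f_1/k_*)+O(g^{1/9})$ at every
site. For $|f_1|\ge(1+\gamma)k_*$ there is no solution with $\max|u|\le\ell$.
The frozen state thus has the threshold $k_*\simeq1/\chi_*$. In SI units, with
$\epsilon_*$ the plateau value of the CDW dielectric constant,
\begin{equation}
\epsilon_0\,\epsilon_*\,E_T^*=\rho_c\,[1+o(1)] .
\label{product}
\end{equation}

The form $g^2(G_0-G_s)$ is familiar as the lowest order of the approximate
theories \cite{GVM,FH}. The difficulty in proving it is that $W$ depends on
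the impurities through $\varphi$, which is neither small nor unique. We
therefore begin with bounds that involve the impurities alone. Matrix
concentration has been used in a similar way for the Anderson model
\cite{BDH}.

We need two published inequalities. The first is the matrix Hoeffding
inequality \cite{Tropp}. If the $\eta_x$ are independent and centered,
$|\eta_x|\le c$, and the $B_x$ are fixed $d_1\times d_2$ matrices, then
\[
{\rm Prob}\Big(\Big\|\sum\eta_xB_x\Big\|\ge t\Big)
\le(d_1+d_2)e^{-t^2/8c^2\nu},\qquad
\nu=\max\Big(\Big\|\sum B_xB_x^\dagger\Big\|,
\Big\|\sum B_x^\dagger B_x\Big\|\Big).
\]
The sum is therefore $\lesssim\sqrt\nu$, except with a probability smaller
than any chosen power of $g$. Regarding $\eta$ as a diagonal matrix, and
taking for $B_x$ column $x$ of $P$ times row $x$ of $P'$, we get
\begin{equation}
\|P\eta P'\|\lesssim\|P\|\,{\rm row}(P')+{\rm col}(P)\,\|P'\| .
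\label{hoeff}
\end{equation}
Here row and col are the largest Euclidean norms of a row and of a column.
For a translation invariant $X$ both equal $(\tr|X|^2)^{1/2}$. The second
inequality is decoupling \cite{PM}. For matrix valued functions $f_{xy}$ and
an independent copy $\xi'$ of $\xi$, with a universal $c$,
\[
{\rm Prob}\Big(\Big\|\sum_{x\ne y}f_{xy}(\xi_x,\xi_y)\Big\|\ge t\Big)\le
c\,{\rm Prob}\Big(c\Big\|\sum_{x\ne y}f_{xy}(\xi_x,\xi'_y)\Big\|\ge t\Big).
\]

Put $\delta=g^{1/3}$ and $\rho=\delta^2$. Let $\Pi$ project on $|q|\le\rho$,
and write $h_<=\Pi h$, $h_>=h-h_<$. Define
$\|h\|_\mu^2=\|\nabla h\|^2+\mu^2\|h\|^2=\|R_\mu^{-1}h\|^2$, with
$R_\mu=(\hat q^2+\mu^2)^{-1/2}$. For a fixed even kernel $L\ge L_0$ let
$\Gamma_L=(1-\Pi)/L$. In three dimensions, for $\mu\ge g$,
\[
\|R_\mu\|=\mu^{-1},\quad\tr R_\mu^2\le c,\quad\tr\Pi R_g^2\le c\rho,\quad
\|\Gamma_L\|\le c\rho^{-2},\quad\tr\Gamma_L^2\le c/\rho,\quad
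|\tr\Gamma_L-G_L|\le c\rho .
\]
For $\eta,\eta'\in\{\xi,\bar\xi\}$ and all complex fields $h,h'$ we claim
\begin{subequations}
\begin{align}
g|\av{h_<,\eta h'_<}|&\lesssim\delta\|h\|_g\|h'\|_g,\label{a}\\
g|\av{h,\eta h'}|&\lesssim(g/\mu)\|h\|_\mu\|h'\|_\mu\qquad(\mu=g,\rho),
\label{b}\\
g\|\Gamma_L\eta h\|&\lesssim\delta^{-1}\|h\|_g,\label{c}\\
g^2\big|\av{\eta h,\Gamma_L\eta'h'}
-m_{\eta\eta'}(\tr\Gamma_L)\av{h,h'}\big|
&\lesssim\delta\|h\|_g\|h'\|_g,\label{d}
\end{align}
\end{subequations}
where $m_{\eta\eta'}$ is 2 for $\eta=\eta'$ and 0 otherwise. The first three
are Eq.~(\ref{hoeff}) with $(P,P')$ equal to $(\Pi R_g,\Pi R_g)$,
$(R_\mu,R_\mu)$ and $(\Gamma_L,R_g)$.

For Eq.~(\ref{d}) write $\Gamma_L=\tr\Gamma_L+\Gamma^\circ$, where
$\Gamma^\circ$ has zero diagonal. The diagonal part leaves
$R_g(\bar\eta\eta'-m_{\eta\eta'})R_g$, whose norm is $\lesssim1/g$ by
Eq.~(\ref{hoeff}). By decoupling, the rest can be replaced with
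$R_g\bar\eta P'$, where $P'=\Gamma^\circ\eta''R_g$ and $\eta''$ is
independent of $\eta$. As in Eq.~(\ref{c}), $\|P'\|\lesssim g^{-4/3}$. Each
row of $P'$ is a Hoeffding sum with
$\nu\le\tr(\Gamma^\circ)^2\,\tr R_g^2$, so
${\rm row}(P')\lesssim\rho^{-1/2}$. Applying Eq.~(\ref{hoeff}) at fixed
$\eta''$ gives $\|R_g\bar\eta P'\|\lesssim g^{-4/3}$. Multiplication by $g^2$
proves Eq.~(\ref{d}).

We next bound the strains $S=\max|\nabla\varphi|$ and $S_u=\max|\nabla u|$.
The symbols $L_0$ and $L_*$ are analytic, even in each $q_j$ and comparable
to $\hat q^2$. For either of them, dyadic decomposition in $q$ gives the
standard bounds on ${\cal G}=(L+\mu^2)^{-1}$,
\begin{equation}
|\nabla^j{\cal G}(x)|\le c(1+|x|)^{-1-j}(1+\mu|x|)^{-2},\qquad j=1,2,
\label{green}
\end{equation}
with the zero mode omitted if $\mu=0$. We also write
$\xi=\av\xi+\nabla\cdot b$, where $b$ is the gradient of the solution of
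Poisson's equation. Since $\sum_{q\ne0}\hat q^{-2}\le cN^3$, Hoeffding's
inequality gives $\max|b|\le b_0=c\ell^{1/2}$. It also gives
$|\av\xi|\le g$.

Let $\varphi$ be the ground state at $f=0$. Take a real $v$ supported on $n$
sites, with $d^2=\sum|\nabla v|^2$. Summation by parts yields
\[
\Big|\sum\xi e^{i\varphi}(e^{itv}-1)\Big|
\le cb_0\big[|t|\sqrt n\,d+(S+g)n\big].
\]
Use this in ${\cal E}(\varphi+tv)\ge{\cal E}(\varphi)$, with both signs of
$t$ and $t^2d^2=gb_0(S+g)n$. The result is
\[
\Big|\sum vL_0\varphi\Big|\le c\sqrt n\,d\,\big[gb_0+(gb_0S)^{1/2}\big].
\]
Now $\nabla\varphi=\nabla{\cal G}\,L_0\varphi$ with $\mu=0$. A smooth
partition into dyadic shells splits $\nabla{\cal G}$ into at most $c\ell$
pieces, each with $\sqrt n\,d\le c$ by Eq.~(\ref{green}). Hence
$S\le c\ell[gb_0+(gb_0S)^{1/2}]$, that is, $S\le cg\ell^{5/2}$. The ground
state therefore satisfies Eq.~(\ref{state}).

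From now on $\varphi$ is any pinned state and $u$ is any solution of
Eq.~(\ref{frozen}) with $\max|u|\le\ell$, including $u=f_1=0$. Put
$A=e^{i\varphi}$ and $U=e^{iu}$. With ${\cal G}=(L_*+\mu^2)^{-1}$,
\[
\nabla u=\nabla{\cal G}\big[\mu^2u-g\Imag\xi A(U-1)\big].
\]
Insert $\xi=\av\xi+\nabla\cdot b$ and sum by parts. Equation (\ref{green})
gives $\sum|\nabla{\cal G}|\le c/\mu$ and
$\sum|\nabla^2{\cal G}|\le c\ell$, so
\[
S_u\le c\mu\ell+cgb_0\ell+c\,(gb_0/\mu)(g+S+S_u).
\]
The choice $\mu=2cgb_0$ shows that $S_u\lesssim g$. Multiplication by
$A^{\pm1}$ or $U^{\pm1}$ thus changes $\|h\|_\mu$, for $\mu\ge g$, by at most
a power of $\ell$. In particular Eq.~(\ref{b}) gives
$|\av F|,|\av{F_u}|\lesssim g^2$, and hence $|f|,|f_1|\lesssim g^2$.

The central step is a formula for local averages of the pinning potential.
For every real $a$ with $a=a_<$,
\begin{equation}
\av{(W_u+iF_u)a^2}=g^2\av{a^2[(G_0-G_*)U+G_*]}+O(\delta\|a\|_g^2).
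\label{local}
\end{equation}
To prove it, put $h_1=aA$ and $h_2=aU$. The left side is $g\av{\xi h_1h_2}$,
and
\[
h_1h_2=h_{1<}h_{2<}+h_2\,\Gamma_0L_0h_1+h_{1<}\,\Gamma_*L_*h_2 .
\]
The first product contributes $O(\delta\|a\|_g^2)$ by Eq.~(\ref{a}). Both
static kernels act as $Lh(x)=\sum_yJ(y)[h(x)-h(x+y)]$ with exponentially
decaying $J$. For a real field $\psi$ of strain $\lesssim g$, Taylor
expansion of the phase differences gives
$L(ae^{i\psi})=e^{i\psi}(La+iaL\psi)$, up to a remainder of norm
$\lesssim g\|a\|_g$. Moreover $\|La\|\le c\rho\|a\|_g$. Inserting
Eqs.~(\ref{state}) and (\ref{frozen}), we obtain
\begin{align*}
L_0h_1&=\tfrac12g\,h_1(\bar\xi\bar A-\xi A)+r_1,\\
L_*h_2&=\tfrac12g\,h_2\big[\bar\xi\bar A(\bar U-1)-\xi A(U-1)\big]+r_2,
\end{align*}
with $\|r_1\|,\|r_2\|\lesssim\rho\|a\|_g$. By Eq.~(\ref{c}) the remainders
contribute $O(\delta^{-1}\rho\|a\|_g^2)=O(\delta\|a\|_g^2)$. By
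Eq.~(\ref{d}) only the terms with $\bar\xi$ survive, and they give
\[
g^2(\tr\Gamma_0)\av{a^2U}+g^2(\tr\Gamma_*)\av{h_{1<}\,a\bar A(1-U)} .
\]
Replacing $h_{1<}$ by $h_1$ costs
$cg^2\|h_{1>}\|\,\|a\|\lesssim(g/\rho)\|a\|_g^2$, and $g/\rho=\delta$.
Replacing the traces by $G_0$ and $G_*$ costs $c\rho\|a\|_g^2$. This proves
Eq.~(\ref{local}).

We can now eliminate the short wavelengths. For real $v=a+v_>$ and $L\ge L_0$,
\[
\av{v,(L+W_u)v}=\av{a,La}+\av{W_ua^2}+2\av{W_ua,v_>}
+\av{v_>,(L+W_u)v_>}.
\]
By Eq.~(\ref{b}) with $\mu=\rho$, the last term is
$[1+O(\delta)]\av{v_>,Lv_>}$. The minimum of the last two terms over $v_>$ is
therefore $-[1+O(\delta)]\av{W_ua,\Gamma_LW_ua}$. Since
$W_ua=\frac12g(\xi h+\bar\xi\bar h)$ with $h=aAU$, Eq.~(\ref{d}) shows that
this is $-g^2G_L\|a\|^2+O(\delta\|a\|_g^2)$. Together with
Eq.~(\ref{local}),
\begin{equation}
\min_{v_<=a}\av{v,(L+W_u)v}=\av{a,La}
+g^2\av{a^2[(G_0-G_*)\cos u+G_*-G_L]}+O(\delta\|a\|_g^2).
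\label{schur}
\end{equation}

For result (I) set $u=0$ and $L=L_s$. The choice $a=1$ gives the upper bound
in Eq.~(\ref{main}), because $\|1\|_g=g$. For general $a$, the term
$\av{a,La}$ absorbs the gradient part of the error and leaves at least
$g^2[G_0-G_s-O(\delta)]\|a\|^2$. If this bracket is positive, the lower bound
follows from $\|a\|\ge\av a=1$. If it is not, the lower bound follows from
$k(s)\ge0$. As $N\to\infty$ the sums become integrals, with $\kappa(s)>0$ for
$s>0$. Equation (\ref{schur}) then also shows that $L_s+W>0$ at each fixed
$s>0$, and Eq.~(\ref{limit}) follows for real $s$.

For complex $s$, note that $L_s$ does not depend on $s$ when $q_z=0$. When
$q_z\ne0$, $\Imag L_s$ has the sign of $\Imag s$, and $L_s>L_0$ for $s>0$. A
null vector of $L_s+W$ with $s\notin(-\infty,0]$ must therefore be supported
on $q_z=0$. It would then be a null vector at $s=1$, which we have excluded.
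So $\chi$ is analytic in the cut plane and positive for $s>0$, with
$\Imag\chi\,\Imag s\le0$. Such a function is a Stieltjes function
\cite{SSV}, that is, a positive superposition of Debye relaxations. Stieltjes
functions bounded at one point form a normal family, so Vitali's theorem
extends Eq.~(\ref{limit}) to the cut plane. The same representation bounds
the total amplitude of relaxations faster than a time $t$ by $2\chi(1/t)$,
which justifies our description of the $\alpha$ process.

For result (II) take $s>0$, and abbreviate $C=C(s)$, $t=s/\sigma$ and
$L'=K+\hat q_z^2/(D+C)$. The first two derivatives of $1/L'$ with respect to
$C$ are bounded by $c/\hat q^2$. Therefore
\[
\int\!\frac{d^3q}{(2\pi)^3}\Big(\frac1{L_0}-\frac1{L'}\Big)
=I_1C_r\frac{s\tau_r}{1+s\tau_r}+O(C_r^2).
\]
From Eq.~(\ref{kernel}),
\[
L_s-L'=\frac{tC^2\hat q_z^2}{(D+C)[M(D+C)+tDC]}\le ct .
\]
The remaining part of $\kappa$ is the integral of $(L_s-L')/L'L_s$.
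Substitute $q=\sqrt t\,y$. Apart from a factor $\sqrt t$, the integrand is
bounded by $c\min(|y|^{-2},|y|^{-4})$. As $t,C_r\to0$ it tends to
$\lambda/[Q(Q+\lambda)]$, where $\lambda=y_z^2/M_2(y)$ depends only on the
direction $e$ of $y$. The radial integral is
$(\pi/2)\lambda^{1/2}Q(e)^{-3/2}$, so this part of $\kappa$ is
$\sqrt t\,[I_2+o(1)]$. The sum of the two parts gives Eq.~(\ref{cc}), and
Vitali's theorem again extends it to $s=i\omega$. The square root comes from
the volume element of three-dimensional $q$ space.

For result (III), Eq.~(\ref{local}) with $a=1$, applied to $u$ and to $0$,
gives
\[
f_1=k_*\av{\sin u}+O(g^{7/3}).
\]
This excludes solutions with $|f_1|\ge(1+\gamma)k_*$. To construct the stable
branch we need the local version. Let $r=g^{-8/9}$. Choose a real $a$ whose
Fourier transform is a smooth bump supported in $|q|\le1/r$, with
$\sum a^2=1$, and let $\tilde u=a^2*u$. Then
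$|\tilde u-u|\lesssim gr=g^{1/9}$. Convolve Eq.~(\ref{frozen}) with $a^2$ and
use Eq.~(\ref{local}) for all translates of $a$. At every site,
\begin{equation}
L_*\tilde u+k_*\sin u=f_1+O(g^2\,gr+\delta/r^2)=f_1+O(g^{19/9}).
\label{sg}
\end{equation}
Here $L_*$ may be replaced by the nearest neighbour operator with the same
quadratic part. The symbols differ by $O(|q|^4)$, which changes
$L_*\tilde u$ by $O(g/r^3)$ only. That operator gives a nonnegative value at
a maximum of $\tilde u$ and a nonpositive value at a minimum.

Suppose now that $|f_1|\le(1-\gamma)k_*$ and $\max|u|\le\pi/2$. Evaluating
Eq.~(\ref{sg}) at the maximum and the minimum of $\tilde u$ gives
$u=\arcsin(f_1/k_*)+O(g^{1/9})$ everywhere. So $u$ stays away from
$\pm\pi/2$, and Eq.~(\ref{schur}) with $L=L_*$ shows that the Hessian
$L_*+W_u$ is positive definite. The solutions with $\max|u|\le\pi/2$ thus form
a compact set, all of whose points are interior and nondegenerate. By the
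implicit function theorem the solution $u=0$ continues over the whole interval
of $f_1$. This completes the derivation.

In table \ref{tab1} we compare the results with the values reported for
K$_{0.3}$MoO$_3$ \cite{Star04}. For a CC function the ratio of the loss peak
to the amplitude is $\frac12\tan(\pi/4w)$. It is 0.5 for a Debye process and
$(\sqrt2-1)/2=0.207$ for $w=2$. The spectroscopic values,
$\epsilon''=8\cdot10^4$ and $\Delta\epsilon=4\cdot10^5$, give 0.2. They are
quoted to one digit, so they only locate $w$ between about 1.7 and 2.4. The
more approximate thermally stimulated depolarization (TSD) values,
$9.1\cdot10^4$ and $5.1\cdot10^5$, give 0.18. No parameter has been adjusted.
A sharper test would be a fit of the full $\beta$ spectra with $w=2$ held
fixed.

\begin{table}[t]
\caption{Predictions for the $\beta$ process and values obtained from the data
of Ref.~\protect\onlinecite{Star04}. The second row assumes that $\sigma$
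carries the dominant temperature dependence.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lcc}
quantity & theory & K$_{0.3}$MoO$_3$\\
\hline
$\epsilon''_{\max}/\Delta\epsilon_\beta$ & 0.207 &
0.2 (spectroscopy), 0.18 (TSD)\\
activation energy of $\tau_\beta$ & that of $1/\sigma$ &
325 K, against 320 K for $1/\sigma$\\
$\Delta\epsilon_\alpha/\Delta\epsilon_\beta$ & diverges as $g\to0$ &
150 (spectroscopy)\\
$\Delta\epsilon_\beta E_T^*$ & $\rho_c/\epsilon_0$ & approximately constant\\
\end{tabular}
\end{ruledtabular}
\end{table}

Result (III) also shows why a second threshold appears on freezing. The
immobile charge keeps an imprint of the distortion with which the CDW had
adapted to the impurities. This imprint holds the CDW in an effective
potential $k_*(1-\cos u)$, so the single particle model \cite{GZC} becomes
asymptotically exact for the frozen state. The idea resembles the memory
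effect produced by mobile defects in incommensurate crystals \cite{Lederer}.
For one conducting channel per nm$^2$, $\rho_c\approx0.05$ C/m$^2$, and
$\epsilon_*=4\cdot10^5$ in Eq.~(\ref{product}) gives about 140 V/cm. Contacts
and thermal nucleation are absent from the model and may lower the observed
threshold. We have not tested this absolute value.

The theory has definite limits. The slow reservoir is an assumption, and we
have not identified it in the material. For the $\alpha$ process we have
proved only lower bounds on amplitude and time. The usual domain argument
suggests the larger amplitude $g^{-4}$, and we determine neither the shape of
this process nor its activation energy. Temperature enters only through the
carriers, so the freezing is kinetic. Pinning is taken to be weak. Our results
show that topological defects are not needed for a $\beta$ process with the
properties in table \ref{tab1}, but they do not show that defects are absent.
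In o-TaS$_3$ the two amplitudes are comparable \cite{Star02}, and the low
temperature permittivity rises with doping \cite{Baklanov}. We therefore do
not expect the weak pinning limit to describe that compound.

In conclusion, we have proved that a weakly pinned three-dimensional CDW with
a slow component in its screening has two separate relaxation processes, and
we have obtained the secondary one in closed form. For a small slow component
it is a CC relaxation of universal width $w=2$ whose time follows the DC
resistivity, consistent with the published values for K$_{0.3}$MoO$_3$. The
same freezing produces a second threshold field, related to the dielectric
constant by Eq.~(\ref{product}).

\end{document}
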